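# The logarithmic plurigenera of the special fibers for families of affine varieties

Claude

*Autonomous unpublished manuscript*

Mathematics subject classification: 14D06, 14E30, 14R25, 32S30.

Key words: logarithmic plurigenera, affine morphisms, singularities at infinity, log canonical models.

## Abstract.

We prove that the logarithmic plurigenera are lower semicontinuous in every flat family of complex affine varieties, and more generally of varieties which are proper over affine ones. Nothing is assumed about the dimension, the singularities of the fibers or their behavior at infinity. When the total space is smooth and affine, we bound the logarithmic Kodaira dimension and the volume of the smooth locus of any reduced fiber. For smooth affine families of log general type, we show that a constant volume forces all the logarithmic plurigenera to be constant.

## 1. Introduction.

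In [N] Nakayama conjectures that, in a degeneration of projective varieties, the plurigenera of the components of the special fiber add up to at most those of the general fiber. Takayama proves this in [T2], after Siu's theorem [Si] on smooth families. This paper answers the corresponding question for the logarithmic plurigenera of affine varieties.

Deformations of open varieties are usually studied, following Kawamata [Ka], under the hypothesis that the family has a completion whose boundary has relative normal crossings. The invariance theorems of [B-P] and [H-M-X] apply in that setting. The hypothesis fails at the atypical values of a polynomial, and without it the logarithmic plurigenera can jump in either direction (see 7.1 and 7.2). For families of affine curves, Suzuki [Su] and Zaidenberg [Z] prove that the Euler characteristic can only increase at a special fiber. In higher dimension its jump has no fixed sign.

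We obtain the following results, in every dimension.

1) The logarithmic form of Nakayama's conjecture holds for every flat morphism which is proper over an affine one (section 4). Takayama's theorem is the case of a proper morphism. Invariance under normal crossing deformations follows for these varieties. We do not treat invariance for arbitrary boundaries.

2) If the total space is smooth and affine, the inequalities for the Kodaira dimension and the volume survive the removal of the whole singular locus of the reduced fiber (section 5). Multiplicities are taken into account. This is the higher dimensional counterpart of the Suzuki–Zaidenberg inequality.

3) For smooth affine families of log general type, the volume alone decides whether a plurigenus drops (section 6).

The proof of 1) uses Păun's form [P] of Siu's induction, twisted by a line bundle as in Claudon [C]. The point is that the reduced boundary, vertical components included, carries a metric to which this induction applies. The underlying perturbation of the boundary of an affine variety is used by Fujino in [F]. Once it is made, the affine case of 1) can also be derived from the extension theorem of [T1], and the normal crossing case from [C].

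The proof of 2) is different, because removing the singular locus destroys affineness. We run a minimal model program and show that none of its steps can fill in the boundary of the special fiber.

Section 7 shows that the hypotheses are needed. Section 8 applies 1) to the initial forms of a polynomial.

## 2. Definitions and main results.

All schemes are of finite type over $\mathbf C$, and varieties are irreducible.

Let $V$ be a smooth variety of dimension $n$. Let $\bar V$ be a smooth completion such that $D=\bar V- V$ is a simple normal crossing (snc) divisor. Following Iitaka [I] we set
$$R_m(V)=H^0(\bar V,m(K_{\bar V}+D)),\qquad \bar P_m(V)=\dim R_m(V).$$

A rational $m$-canonical form lies in $R_m(V)$ iff it is regular on $V$ and has a pole of order at most $m$ along every prime divisor of every smooth birational model. Hence a dominant generically finite morphism $V'\to V$ induces an injection $R_m(V)\to R_m(V')$. This injection is bijective when the morphism is proper and birational.

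For a singular variety, $R_m$ is defined on a resolution. For a scheme, $R_m$ is the direct sum over the irreducible components, taken with their reduced structure. The logarithmic Kodaira dimension $\bar\kappa$ is the order of growth of $\bar P_m$. In pure dimension $n$ the volume is
$$\operatorname{vol}=\limsup_m\ n!\,\bar P_m/m^n .$$
For a smooth curve it equals $\max(0,-\chi)$.

**Definition.** A morphism is *semi-affine* if it is a proper morphism followed by an affine morphism.

This property is stable under base change, and under composition with a proper morphism on the source.

**Theorem 4.1.** Let $f:X\to B$ be a flat semi-affine morphism to a variety. For every $m\ge1$, the function $b\mapsto \bar P_m(X_b)$ is lower semicontinuous for the Zariski topology.

Now let $B$ be a smooth curve and let $0\in B$. We write $X_t$ for a very general fiber. When $X$ is normal, we write $f^*(0)=\sum N_iF_i$. The *open part* $F_i^\circ$ of $F_i$ is the set of points of $F_i$ at which the reduced fiber is smooth. In particular it misses the other components.

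**Theorem 5.1.** Let $X$ be a smooth variety of dimension $n+1\geq 2$, and let $f:X\to B$ be a dominant affine morphism. Then:

1) $\bar\kappa(F_i^\circ)\le\bar\kappa(X_t)$ for every $i$.

2) $\sum_i N_i\operatorname{vol}(F_i^\circ)\le \operatorname{vol}(X_t)$.

This applies to every fiber of every non-constant polynomial on $\mathbf C^{n+1}$.

**Theorem 6.1.** Suppose moreover that $f$ is smooth and that $\operatorname{vol}(X_t)>0$. Then $\operatorname{vol}(X_0)=\operatorname{vol}(X_t)$ iff $\bar P_m(X_0)=\bar P_m(X_t)$ for all $m\ge1$. In this case the log canonical models $\operatorname{Proj}\bigoplus_m R_m(X_b)$, for $b$ near $0$, are the fibers of a flat projective family.

## 3. Extension of forms and minimal models.

We state here the results used in the proofs.

### 3.1 The Ohsawa–Takegoshi theorem.

A metric on a line bundle is written locally $e^{-\psi}$. We call $\psi$ a *psh weight* if its local expressions are plurisubharmonic. The following form of [O-T] is contained in [Si], theorem 3.1.

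**Theorem.** Let $\Omega$ be a Stein manifold. Let $t$ be a holomorphic function on $\Omega$ with $|t|\le1$ and with $dt\neq0$ on $\Sigma=\{t=0\}$. Let $M$ be a line bundle with a psh weight $\psi$. Let $v\in H^0(\Sigma,K_\Sigma+M)$ be square integrable for $\psi$. Then there exists $V\in H^0(\Omega,K_\Omega+M)$ such that $V=v\wedge dt$ on $\Sigma$ and
$$\int_\Omega|V|^2e^{-\psi}\le C_0\int_\Sigma|v|^2e^{-\psi},$$
where $C_0$ is an absolute constant.

### 3.2 Minimal models.

Let $Z\to B$ be a projective morphism from a smooth variety to a smooth affine curve. Let $\Delta$ be a reduced snc divisor. Suppose that $\Delta$ is the support of an effective divisor $H$ which is ample over $B$.

For small rational $\epsilon>0$ we have $\Delta\sim_{\mathbf Q}(\Delta-\epsilon H)+\epsilon H'$, where $H'\sim_{\mathbf Q}H$ is general. The right hand side is a big klt boundary. By [B-C-H-M], corollaries 1.4.2 and 3.9.2, there is therefore a $(K_Z+\Delta)$-minimal model program over $B$ which terminates. It ends either with a Mori fiber space, or with a model on which the log canonical divisor is semiample over $B$.

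Each pair $(Y,\Delta_Y)$ in the program is $\mathbf Q$-factorial and dlt. The map $Z\dashrightarrow Y$ extracts no divisor, and it preserves the sections of $m(K+\Delta)$. See [K-M], chapter 3.

### 3.3 Adjunction.

Let $S$ be a component of $\Delta_Y$. Then $S$ is normal and
$$(K_Y+\Delta_Y)|_S=K_S+\Gamma$$
with $\Gamma$ effective. Every prime divisor of $S$ which lies in another component of $\Delta_Y$ has coefficient $1$ in $\Gamma$. See [Ko1], sections 4.1 and 4.2.

### 3.4 Purity.

Let $h$ be a birational morphism, not necessarily proper, from a variety to a smooth variety. By van der Waerden's purity theorem ([G], 21.12.12), the set where $h$ is not a local isomorphism has pure codimension one. In particular, if the source is normal and $h$ contracts no divisor, then $h$ is an open immersion.

## 4. From the special fiber to the general fiber.

Let $\pi:Z\to B$ be a projective surjective morphism from a smooth variety to a smooth affine curve. Let $t$ be a function on $B$ whose divisor is $0$. Let $S$ be a disjoint union of smooth components of $Z_0$, each of multiplicity one.

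For a line bundle $L$ on $Z$ we set
$$N=K_Z+L,\qquad N_S=K_S+L|_S .$$
The wedge product with $dt$ defines a morphism $\theta:N_S\to N|_S$. It vanishes only where $S$ meets the rest of $Z_0$.

**Proposition 4.2.** Suppose that $L$ has a psh weight $\varphi$ such that $e^{-\varphi}$ is locally integrable on $S$. Then for every $m\ge1$ and every $u\in H^0(S,mN_S)$, the section $\theta^mu$ extends to a holomorphic section of $mN$ on a neighborhood of $Z_0$.

**Proof of proposition 4.2.** The statement is linear in $u$. We first assume that $u$ vanishes identically on no component of $S$.

Choose a small disc around $0$, and rescale $t$ so that $|t|\le 1$ on it. Let $W$ be the union of the connected components of its preimage which meet $S$.

Choose a relatively ample effective divisor $H$ which contains every component of $Z_0$ except those of $S$, and none of the latter. Then $W-H$ is Stein, and 3.1 applies to it. A psh weight is locally bounded above, so the sections produced by 3.1 are locally square integrable and extend across $H$. Thus 3.1 holds for the pair $(W,S)$.

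*The induction.* Choose a relatively ample line bundle $G$ with the following two properties.

i) For $0\le p<m$, the bundle $pN_S+G|_S$ is generated by finitely many sections $a_{p,j}$.

ii) The sections $a_{0,j}$ extend to sections $V_{0,j}$ of $G$ on $Z$.

For $k=qm+p$ with $0\le p<m$, put $v_{k,j}=u^qa_{p,j}$. We construct $V_{k,j}\in H^0(W,kN+G)$ such that $V_{k,j}|_S=\theta^kv_{k,j}$ and
$$\int_W\frac{\sum_j|V_{k,j}|^2}{\sum_j|V_{k-1,j}|^2}\,e^{-\varphi}\le C\qquad(k\ge1),\tag{$\star$}$$
with $C$ independent of $k$.

Suppose that the $V_{k-1,j}$ are given. Apply 3.1 with
$$M=L+(k-1)N+G,\qquad \psi=\varphi+\log\sum_l|V_{k-1,l}|^2,\qquad v=\theta^{k-1}v_{k,j}.$$
The powers of $\theta$ cancel in the integrand $|v|^2e^{-\psi}$. It is equal to
$$\frac{|a_{p,j}|^2}{\sum_l|a_{p-1,l}|^2}\,e^{-\varphi}\quad\text{if }p>0,\qquad\quad
\frac{|u\,a_{0,j}|^2}{\sum_l|a_{m-1,l}|^2}\,e^{-\varphi}\quad\text{if }p=0 .$$
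These are finitely many integrable densities on $S$. This gives the $V_{k,j}$ and $(\star)$.

*The limit.* Fix smooth metrics on $K_Z$, $L$ and $G$, and let $d\lambda$ be the associated volume form. Let $w_k=\log\sum_j\|V_{k,j}\|^2$.

The set $W$ is relatively compact in $Z$. Hence $w_0$ is bounded above on $W$, and the metric $e^{-\varphi}$ is bounded below by a multiple of the smooth one. So $(\star)$ gives $\int_We^{w_k-w_{k-1}}d\lambda\le C'$. By Hölder's inequality,
$$\int_We^{w_k/k}d\lambda\le \sup_W e^{w_0/k}\ \prod_{l=1}^k\Big(\int_We^{w_l-w_{l-1}}d\lambda\Big)^{1/k}\le C''.$$

In local trivializations the functions $\frac1k\log\sum_j|V_{k,j}|^2$ are plurisubharmonic. The mean value inequality for their exponentials shows that they are locally uniformly bounded above. Take their upper limit over the multiples $k$ of $m$, and regularize it. The contribution of $G$ disappears in the limit, and we get a psh weight $\sigma$ on $N|_W$. Since $V_{qm,j}|_S=(\theta^mu)^qa_{0,j}$, we have
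$$\sigma|_S\ge\tfrac1m\log|\theta^mu|^2 .$$

*The last extension.* Apply 3.1 with $M=L+(m-1)N$, $\psi=\varphi+(m-1)\sigma$ and $v=\theta^{m-1}u$. On $S$ we have
$$|v|^2e^{-\psi}\le|\theta^{m-1}u|^2\,|\theta^mu|^{-2(m-1)/m}e^{-\varphi}=|u|^{2/m}e^{-\varphi},$$
which is integrable. The resulting section extends $\theta^mu$.

Finally let $u$ be arbitrary, and let $S'$ be the union of the components of $S$ on which it is not identically zero. Construct $\sigma$ as above for $S'$, and extend $u|_{S'}$ by zero. In the last step, apply 3.1 on the whole of $S$ with the weights $\psi$ replaced, on the Stein manifold $W-H$, by psh weights which decrease to $\psi$ and are locally bounded. The integrals over $S$ remain bounded by the one above. A limit of the resulting extensions is the required section. On the connected components which do not meet $S'$ we take the zero section.

**End of proof of proposition 4.2.**

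The next lemma is the only place in this section where semi-affineness is used.

**Lemma 4.3.** Let $g:Z\to\mathbf P^r$ be a morphism whose image is not contained in the hyperplane at infinity. Let $A=\sum a_jD_j$ be the pull-back of this hyperplane, and let $D=\sum D_j$. Suppose that $S+D$ is reduced and snc. Then $L=\mathcal O(D)$ satisfies the hypothesis of 4.2.

**Proof of lemma 4.3.** Let $z_j$ be a local equation of $D_j$. Write locally $g=(g_0:\dots:g_r)$, with $g_0=\prod z_j^{a_j}$ and with no common zero. Choose $\epsilon>0$ such that $\epsilon a_j\le1$ for all $j$. The functions
$$\varphi=\sum_j(1-\epsilon a_j)\log|z_j|^2+\epsilon\log\sum_l|g_l|^2$$
define a psh weight on $(D-\epsilon A)+\epsilon A=D$. The second term is smooth, and the coefficients of the first are smaller than $1$. Since $D|_S$ is snc, $e^{-\varphi}$ is locally integrable on $S$.

**Proof of theorem 4.1.** *Reduction to a curve.* Over a dense open subset of any subvariety of $B$, the reduced fibers have a simultaneous resolution with a relative snc completion. So $\bar P_m(X_b)$ is constant on a smaller open subset, and the function is constructible.

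It is therefore enough to treat a smooth pointed curve $(B,0)$, and to prove that $\bar P_m(X_0)\le\bar P_m(X_t)$. By flatness, every irreducible component of $X$ dominates $B$. Each component of $X_0$ is a component of the special fiber of one of them, and $\bar P_m(X_t)$ is additive over them. So we may assume that $X$ is a variety.

*Reduction to multiplicity one.* Normalize $X$. Make a base change whose ramification index over $0$ is a common multiple of the $N_i$, and normalize again. The new special fiber is generically reduced. It is finite and surjective over the old one, so its $\bar P_m$ is at least as large. The value $\bar P_m(X_t)$ is unchanged.

Treating the connected components separately, we may assume that $X$ is a normal variety and that every $N_i$ equals $1$.

*The completion.* Shrink $B$ so that it is affine and $0$ is the divisor of a function $t$. As $f$ is semi-affine, there is a proper $B$-morphism $X\to\mathbf A^r\times B$. By the theorems of Nagata, Chow and Hironaka, there exist a smooth variety $Z$ and a projective morphism $Z\to\mathbf P^r\times B$ with the following properties.

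i) The preimage $Z^\circ$ of $\mathbf A^r\times B$ is a resolution of $X$.

ii) The union of $D=Z-Z^\circ$ and $Z_0$ is an snc divisor.

iii) The closures $S_i$ of the strict transforms of the $F_i$ are disjoint.

Each $S_i$ has multiplicity one in $Z_0$. The morphism $S_i-D\to F_i$ is proper and birational. So, with $S=\bigcup S_i$ and $L=\mathcal O(D)$, we have
$$R_m(X_0)=H^0(S,mN_S).$$

The sheaf $\mathcal E=\pi_*\mathcal O(mN)$ is locally free of rank $\bar P_m(X_t)$, and its formation commutes with analytification. Restriction to $S$ factors through the fiber $\mathcal E/t\mathcal E$. By 4.2 and 4.3 its image contains $\theta^mH^0(S,mN_S)$, which has dimension $\bar P_m(X_0)$.

**End of proof of theorem 4.1.**

**Corollary 4.4.** Let $Z\to B$ be a smooth proper morphism to a variety, and let $D$ be a relative snc divisor. If $Z-D\to B$ is semi-affine, then $\bar P_m(Z_b-D_b)$ does not depend on $b$.

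**Proof of corollary 4.4.** This number equals $h^0(Z_b,m(K_{Z_b}+D_b))$, so it is also upper semicontinuous.

**Corollary 4.5.** In the situation of 4.1, every component of every fiber has logarithmic Kodaira dimension at most that of the very general fiber. In particular, the condition $\bar\kappa=-\infty$ passes to specializations.

## 5. The open parts of the special fiber.

We keep the hypotheses of theorem 5.1. We shrink $B$ as above, so that $X$ is affine.

Take the closure of $X$ in some $\mathbf P^r\times B$, and blow up an ideal whose zero set misses $X-X_0$. We can thus obtain a smooth variety $Z$, projective over $B$, in which the complement $\Delta$ of $X-X_0$ is an snc divisor. The strict transform of each $F_i$ is a component of $\Delta$.

Let $A$ be the pull-back of the hyperplane at infinity. Let $E$ be the divisor defined by the ideal which was blown up. For large $k$ the divisor $k(A+Z_0)-E$ is effective, is ample over $B$, and has support $\Delta$. So 3.2 applies.

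**Lemma 5.2.** Let $(Y,\Delta_Y)$ be any pair in the program, and put $M=K_Y+\Delta_Y$. Suppose that the transform $S_i$ of $F_i$ is still a divisor on $Y$. Then for all sufficiently divisible $m$ there is an injection
$$R_m(F_i^\circ)\hookrightarrow H^0(S_i,mM|_{S_i}).$$

**Proof of lemma 5.2.** Let $Y^\circ$ be the complement in $Y$ of the components of $\Delta_Y$ other than $S_i$.

The program extracts no divisor. Hence every prime divisor of $Y^\circ$ is the transform of a prime divisor of $X$. A regular function on $X$ therefore has no pole on the normal variety $Y^\circ$. Since $X$ is affine, the birational map $h:Y^\circ\dashrightarrow X$ is a morphism. It contracts no divisor, so by 3.4 it is an open immersion.

The reduced fiber of $Y^\circ$ over $0$ is $S_i^\circ=S_i\cap Y^\circ$. Thus $h$ identifies $S_i^\circ$ with an open subset of the reduced fiber of $X$. The smooth locus $U$ of $S_i^\circ$ is then an open subset of $F_i^\circ$. Its complement in $S_i^\circ$ has codimension at least two, because $S_i$ is normal.

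Let $u\in R_m(F_i^\circ)$. It is regular on $U$. It has a pole of order at most $m$ along each prime divisor of $S_i$ which misses $U$. Such a divisor lies in another component of $\Delta_Y$, so by 3.3 it has coefficient $1$ in $\Gamma$. Hence $u$ is a section of $m(K_{S_i}+\Gamma)$.

**Proof of theorem 5.1.** The components with $\bar\kappa(F_i^\circ)=-\infty$ contribute nothing. Let $I$ be the set of the other indices, and assume that it is not empty.

Let $i\in I$. As long as $S_i$ is a divisor, lemma 5.2 shows that a multiple of $M|_{S_i}$ is effective. So $S_i$ is not covered by curves on which $M$ is negative. This has two consequences.

i) No step of the program contracts $S_i$.

ii) The program does not end with a Mori fiber space $Y\to T$. Indeed $T$ would dominate $B$ and have dimension at most $n$. The image of $S_i$ would lie in $T_0$, of dimension at most $n-1$, and $S_i$ would be covered by contracted curves.

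Let $Y$ now be the last model. The divisor $M$ is semiample over $B$. It defines a contraction $c:Y\to T$, and it is the pull-back of a $\mathbf Q$-divisor which is ample over $B$.

The direct image on $B$ of $\mathcal O(mM)$ has rank $\bar P_m(X_t)$. Hence
$$\dim T=\bar\kappa(X_t)+1,\qquad M^n\cdot Y_t=\operatorname{vol}(X_t).$$
For $i\in I$, lemma 5.2 gives
$$\bar\kappa(F_i^\circ)\le\kappa(S_i,M|_{S_i})=\dim c(S_i)\le\dim T_0=\bar\kappa(X_t).$$
This proves 1).

Write $Y_0=\sum_P N_PP$. The multiplicity of $S_i$ is $N_i$. Since the fibers are numerically equivalent,
$$\operatorname{vol}(X_t)=\sum_PN_P\,(M^n\cdot P).\tag{5.3}$$
Every term is non-negative, because $M$ is nef over $B$. By lemma 5.2,
$$M^n\cdot S_i=\operatorname{vol}(M|_{S_i})\ge\operatorname{vol}(F_i^\circ)\qquad (i\in I).$$
This proves 2).

**End of proof of theorem 5.1.**

## 6. When is nothing lost at infinity?

Theorem 6.1 is an affine counterpart of Kollár's numerical criterion for the existence of simultaneous canonical models ([Ko2], chapter 5).

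**Proof of theorem 6.1.** Equality of the plurigenera implies equality of the volumes. Assume conversely that $\operatorname{vol}(X_0)=\operatorname{vol}(X_t)>0$.

We use the notation of section 5. As $f$ is smooth, we have $N_i=1$ and $F_i^\circ=F_i$. The set $I$ is not empty, and $c:Y\to T$ is birational.

In (5.3), the terms $M^n\cdot S_i$ with $i\in I$ already add up to at least $\operatorname{vol}(X_t)$. So $M^n\cdot P=0$ for every other component $P$ of $Y_0$, and $c$ contracts these components. Thus every component of $T_0$ is the transform of some $F_i$, and has multiplicity one.

Let $\Delta_T=c_*\Delta_Y$. The pair $(T,\Delta_T)$ is the log canonical model of $(Z,\Delta)$ over $B$. Hence, for every $m\ge1$,
$$\mathcal R_m:=H^0(Z,m(K_Z+\Delta))=H^0(T,m(K_T+\Delta_T)).$$
This is a locally free $\mathcal O(B)$-module of rank $\bar P_m(X_t)$.

Let $s\in\mathcal R_m$. On $X$ it is a section of $m(K_X+X_0)$, so its residue along $F_i$ is regular on $F_i$. Adjunction on $Z$ shows that this residue has logarithmic poles. We obtain a linear map
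$$\rho_m:\mathcal R_m/t\mathcal R_m\longrightarrow R_m(X_0).$$

Suppose that all the residues of $s$ vanish. Then $s/t$ still has a pole of order at most $m$ along each $F_i$, hence along each component of $T_0$. So $s/t$ is a section of $m(K_T+\Delta_T)$, and $s\in t\mathcal R_m$.

Therefore $\rho_m$ is injective, and $\bar P_m(X_t)\le\bar P_m(X_0)$. Theorem 4.1 gives the opposite inequality, so $\rho_m$ is bijective.

The maps $\rho_m$ are multiplicative, and $T=\operatorname{Proj}\bigoplus\mathcal R_m$. So the fiber over $0$ of the flat projective morphism $T\to B$ is the log canonical model of $X_0$.

After shrinking $B$, the pair $(Z,\Delta)$ is relatively snc over $B-\{0\}$. By 4.4 and base change, the other fibers of $T$ are the log canonical models of the other fibers of $X$.

**End of proof of theorem 6.1.**

## 7. Examples.

**7.1 Quasi-affine is not enough.** Remove two points of the line $\{t=0\}$ from the plane with coordinates $(t,x)$. The projection to the $t$-line is smooth. Its general fiber is $\mathbf C$, while its special fiber has $\bar P_m=m+1$.

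**7.2 The inequalities can be strict.** Let $q$ be a polynomial on $\mathbf C^n$ with $q(0)\ne0$, and let $X=\{(t,x):q(tx)\neq0\}$. This family is smooth and affine. We have $X_0=\mathbf C^n$ and $X_t\cong\mathbf C^n-\{q=0\}$. So the logarithmic Kodaira dimension can fall from $n$ to $-\infty$.

Take $n=1$ and $q=1+x$. Both volumes vanish, but $\bar P_m(X_0)=0$ and $\bar P_m(X_t)=1$. Hence the volume must be assumed positive in 6.1.

**7.3 Theorem 4.1 does not hold for the open parts.** Let $f=y^2-x^3-x^2$. The open part of the nodal fiber is a sphere with three punctures, and has $\bar P_m=m+1$. The general fiber is a torus with one puncture, and has $\bar P_m=m$. Both volumes equal $1$, so that 5.1 2) is an equality.

**7.4 Theorem 5.1 can fail on a singular total space.** Let $X=\{xy=zw\}\subset\mathbf C^4$ and $f=xz$. The general fiber is $\mathbf C^*\times\mathbf C$, with $\bar\kappa=-\infty$. The special fiber is a union of three planes. The open part of the plane $\{x=z=0\}$ is $(\mathbf C^*)^2$, with $\bar\kappa=0$.

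## 8. The initial forms of a polynomial.

Let $g$ be a non-zero polynomial on $\mathbf C^n$. Let $w\in\mathbf Z^n$ be a system of weights, of arbitrary signs. Let $d$ be the lowest weight of a monomial of $g$, and let $g_w$ be the part of $g$ of weight $d$.

**Theorem 8.1.** For every $m\ge1$:

1) $\bar P_m(\mathbf C^n-\{g_w=0\})\le\bar P_m(\mathbf C^n-\{g=0\})$.

2) If $d\ne0$, then $\bar P_m(\{g_w=1\})\le\bar P_m(\{g=t\})$ for general $t$.

**Proof of theorem 8.1.** The function
$$G(s,x)=s^{-d}g(s^{w_1}x_1,\dots,s^{w_n}x_n)$$
is a polynomial, and $G(0,x)=g_w(x)$. The family $\{G\ne0\}$ is flat and affine over the $s$-line. When $d\ne0$ the polynomial $g_w$ is not constant, so the same holds for $\{G=1\}$.

For $s\neq0$ the fibers of these families are isomorphic to $\mathbf C^n-\{g=0\}$ and to $\{g=s^d\}$. We conclude by theorem 4.1.

In particular, take any point of any fiber of a polynomial, and consider the lowest homogeneous form of the local equation there. The logarithmic plurigenera of its Milnor fiber are bounded by those of the general fiber of the polynomial, whether or not the singularity is isolated.
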